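\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Steeper maps with smaller entropy]{Steeper maps with smaller entropy:\\ on monotonicity under negative Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture from the 1990s predicts that the entropy of $af$ grows with $a$ whenever the unimodal map $f$ is symmetric, concave and of negative Schwarzian derivative. We leave the conjecture open, but we disprove two natural strengthenings of it within this very class. Making a map higher and steeper at every point can lower its entropy, and a repelling cycle of $af$ can become less repelling as $a$ grows. We also prove that the conjecture implies monotonicity for the translation family of every concave map with negative Schwarzian derivative, symmetric or not. All three results come from an explicit limit of period-doubling renormalizations in which the symmetry disappears.
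\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This article concerns the variation of the topological entropy $h$ in families of unimodal maps about which nothing is assumed beyond real differential inequalities. Let $\cP$ be the set of real polynomials $f$ with
\begin{equation}\label{classP}
f(1-x)=f(x),\qquad f(0)=0,\qquad f''<0\ \text{ and }\ 2f'f'''<3(f'')^2\ \text{ on }[0,1].
\end{equation}
The last inequality says that the Schwarzian derivative $Sf$ is negative. The following conjecture is recorded in the introduction of \cite{BvS}, where it is dated to the 1990s.

\begin{conjecture}\label{conj}
Let $f:[0,1]\to[0,1]$ be a $C^3$ unimodal map with $f(0)=f(1)=0$ and $f(\frac12)=1$ that is symmetric, concave and of negative Schwarzian derivative. Then $h(af)$ is a non-decreasing function of $a\in[0,1]$.
\end{conjecture}

We neither prove nor disprove this conjecture. Our results close two natural routes to it, and show that it contains a seemingly much wider problem.

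Increasing $a$ makes the graph of $af$ both higher and steeper. Bruin \cite{Bru} showed that height alone is not enough: there are maps $f\le g$ of the above type with $h(f)>h(g)$. Entropy measures stretching, so one may hope that height and steepness together suffice. They do not.

\begin{theorem}\label{steeper}
There are a self-map $f\in\cP$ of $[0,1]$ and a polynomial $X$, with $X(0)=0$ and $X'>0$ on $[0,1]$, such that for all small $t>0$ the map $f_t=f+t\,X\circ f$ belongs to $\cP$, takes $[0,1]$ into itself and satisfies
$$h(f_t)<h(f).$$
Here $f_t>f$ on $(0,1)$, and $|f_t'|>|f'|$ at every point of $[0,1]$ other than $\frac12$.
\end{theorem}

The choice $X(y)=y$ would give the family of Conjecture \ref{conj}. For that family one may try to show that a repelling cycle, once born, only becomes more repelling. This fails as well.

\begin{theorem}\label{multiplier}
There are $f\in\cP$ and $0<a_0<a_1$, with $a_1f([0,1])\subset[0,1]$, and a repelling cycle of $af$ depending continuously on $a\in[a_0,a_1]$, whose multiplier has smaller modulus at $a_1$ than at $a_0$.
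\end{theorem}

Both examples are first found among maps that are far from symmetric, and are then moved into $\cP$. The method of transfer applies to all concave maps.

\begin{theorem}\label{universal}
Let $F$ be a concave $C^3$ unimodal map on a compact interval $J$, not necessarily symmetric, with $SF\le0$ away from the turning point. Let $I$ be a compact interval such that, for each $b\in I$, the map $F+b$ takes $J$ into its interior and has positive entropy. Then for every $\delta>0$ there are $f\in\cP$, an integer $n$ and an increasing affine function $a(b)$ such that the maps $a(b)f$ take $[0,1]$ into itself and
$$\left|2^n\,h\big(a(b)f\big)-h(F+b)\right|<\delta\qquad(b\in I).$$
Hence, if Conjecture \ref{conj} holds for polynomials, then $h(F+b)$ is non-decreasing on $I$ for every such $F$.
\end{theorem}

So any proof of Conjecture \ref{conj} must also handle maps whose two branches are unrelated, and a counterexample may be sought among such maps.

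\textbf{Motivation.}
The entropy of real quadratic polynomials is monotonic \cite{MT,Tsu}, and the level sets of entropy are connected for real polynomials with real critical points \cite{BvS}. Filom \cite{Fil} took up the question for real quadratic rational maps. His conjecture of monotonicity in the unimodal region was confirmed in \cite{Gao,BMS}, whereas monotonicity fails in one of the bimodal regions \cite{FP}. A real quadratic rational map with real critical points has negative Schwarzian derivative \cite[\S2.4]{Fil}. In the normal form $\frac1\mu(x+\frac1x)+b$ with $\mu<0$, it is moreover concave and unimodal, though not symmetric, on the positive axis. It is natural to ask whether these real properties already account for monotonicity in $b$. Theorem \ref{universal} shows that Conjecture \ref{conj} would give a positive answer.

The known cases of the conjecture use special features of $f$. Complex extensions are used in \cite{RvS,LSvS}. Smania \cite{Sma} has recently treated $|x|^\ell+c$ for every real $\ell>1$ by real methods; his proof rests on the sign of the second derivative of certain iterates of the power map. Non-monotonic families outside the hypotheses of the conjecture appear in \cite{Zdu,NY,Kol,Bru}. Our infinitesimal tool is the transversality sum of Tsujii \cite{Tsu}, which is also central to \cite{LSvS,Sma}.

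\textbf{Outline.}
Background material is collected in \S\ref{S2}. In \S\ref{S3} we obtain non-symmetric maps as limits of fourth iterates of maps in $\cP$, and deduce Theorem \ref{universal}. Theorems \ref{steeper} and \ref{multiplier} are proved in \S\ref{S4} and \S\ref{S5}. In both examples an orbit spirals slowly outward under an iterate that is almost an involution. We end with a question in \S\ref{S6}.

\textbf{Notation and terminology.}
A \emph{unimodal} map is continuous, strictly increasing to the left of its turning point and strictly decreasing to the right of it. Superscripts on maps denote iterates, and $c_j$ is the $j$-th image of the turning point. The \emph{kneading sequence} $K(f)$ is the itinerary of $c_1$ in the symbols $L,C,R$. Itineraries carry the usual signed lexicographic order, in which the itinerary of a point is a non-decreasing function of that point.

\section{Background}\label{S2}

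\subsection{Kneading theory}
We use the following facts about unimodal self-maps of a compact interval.
\begin{enumerate}[\bfseries 2.a]
\item\label{Ka} If $K(f)\le K(g)$, then $h(f)\le h(g)$ \cite{MT}.
\item\label{Kb} Let $\epsilon_j=\pm1$ according as $f^j$ increases or decreases just to the left of $c_1$, and put $D_f(z)=\sum_{j\ge0}\epsilon_jz^j$. If $D_f$ has a zero in $(0,1)$, the smallest one is $e^{-h(f)}$. Otherwise $h(f)=0$ \cite{MT}.
\item\label{Kc} If $h(f)=\log s>0$, a continuous non-decreasing map that respects turning points semi-conjugates $f$ to the tent map $\tau_s(x)=1-s|x|$ \cite{MT}. For $1<s\le2$ the entropy of $\tau_s$ is $\log s$.
\item\label{Kd} On the space of unimodal maps with the uniform topology, $h$ is continuous wherever it is positive \cite{Mis}.
\item\label{Ke} If $f\in\cP$ is a self-map of $[0,1]$ and $K(f)$ is not periodic and does not contain $C$, then distinct points have distinct itineraries (\cite{Guc}; see also \cite[Chapter II]{dMvS}).
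\end{enumerate}
By 2.\ref{Kb}, the entropy of a unimodal map is the same on every compact invariant interval that has the turning point in its interior. We use this without comment for maps defined on $\R$.

Suppose that $c_1$ lies in an interval $V$ that is contained in the decreasing lap, and that $\Phi=f^2|_V$ is a unimodal self-map of $V$. Then $D_f(z)=(1-z)D_\Phi(z^2)$, so $h(f)=\frac12h(\Phi)$. Similarly, suppose that $V,f(V),f^2(V)$ lie on the sides $R,L,R$ of the turning point, that $\Phi=f^4|_V$ is unimodal, and that the $\Phi$-orbit of $c_1$ stays in $V$. Then
\begin{equation}\label{quarter}
D_f(z)=(1-z)(1-z^2)D_\Phi(z^4).
\end{equation}

\subsection{Moving orbits}
Consider a family $f_t=f+t\,X\circ f$, where $X$ is of class $C^1$. Let $x$ be a point whose orbit ends in a repelling cycle. Assume that $f$ is $C^1$ near this orbit and that $f'\ne0$ on it. Put
\begin{equation}\label{T}
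T_X(x)=\sum_{j\ge0}\frac{X(f^j(x))}{(f^j)'(x)},\qquad\text{so that}\qquad T_X(x)=X(x)+\frac{T_X(f(x))}{f'(x)}.
\end{equation}
The orbit has a $C^1$ continuation under $f_t$. Its velocities $v$ at $t=0$ form the unique solution of $v(f(x))=f'(x)v(x)+X(f(x))$ on this finite set. Therefore
\begin{equation}\label{velocity}
v(x)=X(x)-T_X(x).
\end{equation}
The critical value moves with velocity $X(c_1)$. If $c_1$ is itself such a point, with continuation $x(t)$, we get
\begin{equation}\label{transversality}
\frac{d}{dt}\Big|_{t=0}\big(c_1(t)-x(t)\big)=T_X(c_1).
\end{equation}
We use the notation \eqref{T} for discontinuous $X$ too, and write $T$ for $T_X$ when $X\equiv1$.

\subsection{Model maps}
Let $\cF$ be the class of unimodal maps $F:\R\to\R$ with turning point $0$ that are $C^1$ away from $0$, and for which
$$u_\pm(t)=|F'(\pm t)|^{-1/2}\qquad(t>0)$$
are finite, convex and non-increasing. For a $C^3$ map, the last two conditions mean that $SF\le0$ and that $F$ is concave. A corner at $0$ is allowed, and no symmetry is assumed.

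If $\varphi$ is monotone, $C^1$ and piecewise M\"obius, then $|\varphi'|^{-1/2}$ is piecewise affine. It is convex exactly when $\varphi''/\varphi'$ jumps downward at each break point. By the chain rule, this property survives composition with M\"obius maps on either side.

\section{Removing the symmetry}\label{S3}

\subsection{A limit of fourth iterates}
The following proposition is the source of all three theorems.

\begin{proposition}\label{realization}
Let $F\in\cF$ satisfy $F'\le1$ on $(-\infty,0)$, and let $M>0$. There are $f_k\in\cP$, increasing affine maps $\theta_k$ and numbers $\delta_k>0$ with the following properties. For $|b|\le M$ put
$$f_{k,b}=(1+b\delta_k)f_k,\qquad V_k=\theta_k([-M,M]),\qquad\Phi_{k,b}=\theta_k^{-1}\circ f_{k,b}^4\circ\theta_k .$$
\begin{enumerate}[\rm(i)]
\item The map $f_{k,b}$ belongs to $\cP$ and takes $[0,1]$ into $[0,1)$.
\item The intervals $V_k$, $f_{k,b}(V_k)$, $f_{k,b}^2(V_k)$ lie in $[0,1]$ on the sides $R,L,R$ of $\frac12$, and $f^3_{k,b}(V_k)$ has $\frac12$ in its interior. The three images lie to the left of $V_k$.
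\item As $k\to\infty$, $\Phi_{k,b}\to F+b$ uniformly on $[-M,M]$, and $\Phi_{k,b}'\to F'$ uniformly on compact subsets of $[-M,M]\setminus\{0\}$. Both limits are uniform in $b$.
\end{enumerate}
\end{proposition}

By (ii), $\Phi_{k,b}$ is unimodal and its maximum is $\theta_k^{-1}(c_1)$. By (iii), its turning point tends to $0$.

\begin{proof}
\emph{Step 1: a piecewise M\"obius target.}
By a diagonal argument, we may replace $F$ with maps that approximate it in the sense of (iii). We may therefore assume that $u_\pm$ are piecewise affine with finitely many pieces, that $u_+(0)=u_-(0)<\infty$, and that for large $t$ we have $u_-=1$ and $u_+$ is constant. To achieve this, replace $u_\pm$ with the maximum of the following functions:
\begin{itemize}
\item finitely many of its supporting lines, tilted slightly so as to have negative slope;
\item a constant, equal to $1$ for $u_-$ and to $u_+(M)$ for $u_+$;
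\item the function $P(1-Pt)$, with the same large $P$ on both sides.
\end{itemize}
The new functions approximate $u_\pm$ on compact subsets of $(0,M]$ and are uniformly bounded below, as required.

Now $F$ is piecewise M\"obius. Its one-sided slopes at $0$ are $\pm\sigma$ for some $\sigma>0$. It has slope $1$ near $-\infty$ and some slope $-2\kappa$ near $+\infty$. The proposition is invariant under replacing $F(x)$ with $\lambda F(x/\lambda)$, which keeps the slopes and divides $F''/F'$ by $\lambda$. So we may also assume
\begin{equation}\label{smallN}
\left|\frac{F''}{F'}(0^+)\right|+\left|\frac{F''}{F'}(0^-)\right|\le\frac{2\sigma}{\kappa}.
\end{equation}

\emph{Step 2: unfolding $F$.}
Define an increasing function $\eta:\R\to(0,\infty)$ by $\eta(0)=1$ and
\begin{equation}\label{eta}
F(x)=F(0)+\kappa-\kappa\max\Big\{\eta(x),\frac1{\eta(x)}\Big\}.
\end{equation}
On each half-line $\eta$ is a M\"obius function of $F$. It is $C^1$, with $\eta'(0)=\sigma/\kappa$. The one-sided values of $\eta''/\eta'$ at $0$ are
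$$\frac{\eta''}{\eta'}(0^-)=\frac{2\sigma}\kappa-\left|\frac{F''}{F'}(0^-)\right|,\qquad\frac{\eta''}{\eta'}(0^+)=\left|\frac{F''}{F'}(0^+)\right|.$$
By \eqref{smallN}, $(\eta')^{-1/2}$ is convex on $\R$. There are constants $m,x_*$ with
\begin{equation}\label{tails}
\eta(x)=2x+m\ \text{ near }+\infty,\qquad\eta(x)=\frac\kappa{x_*-x}\ \text{ near }-\infty.
\end{equation}
In particular $(\eta')^{-1/2}$ is eventually constant, hence non-increasing.

\emph{Step 3: a symmetric map.}
For large $N$ consider the even map
$$g(y)=C-\frac1{2N^2}\,\eta\Big(\frac1{1-|y|}-N\Big)\qquad(|y|<1).$$
The function $|g'|^{-1/2}$ is convex and non-increasing on $(0,1)$. We choose $C$ and a point $z=1-e/N^2$ so that
\begin{equation}\label{normalization}
g(0)=z+\frac{F(0)}{4N^4},\qquad g(z)=-1+\frac1N .
\end{equation}
The first equation determines $C=z+O(N^{-3})$ in terms of $e\in[\frac14,1]$. By \eqref{tails}, the second one reads $1/e=1+C-m/(2N^2)$. The intermediate value theorem gives a solution with $e=\frac12+O(N^{-2})$.

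The concave function $g(y)+y$ is positive at $0$ and has a unique zero $q\in(0,1)$. We scale $g$ about its fixed point $-q$, putting
$$g_b=g+\frac b{8N^4}(g+q),\qquad\theta(x)=z+\frac x{4N^4}.$$
Let $x$ and $b$ range over a fixed compact set, and write $y_0=\theta(x)$, $y_{i+1}=g_b(y_i)$ and $w_i=1/(1-|y_i|)$. All the estimates below are uniform as $N\to\infty$, and $\eta$ stands for $\eta(x)$.

We have $w_0=N^2/e+x+O(N^{-2})$. Hence \eqref{tails} and \eqref{normalization} give
$$y_1=-1+\frac1N-\frac x{N^2}+O(N^{-4}),\qquad w_1=N+x+O(N^{-1}).$$
The same estimate holds for $g(y_0)$, so $g(y_0)+y_0>0$. Thus $y_0<q$, and $q\to1$. Since $1-C=1/(2N^2)+O(N^{-3})$, the next two points are
\begin{equation}\label{y2y3}
y_2=1-\frac{1+\eta+o(1)}{2N^2},\qquad y_3=1-\frac2{1+\eta}+o(1)=\frac{\eta-1}{\eta+1}+o(1).
\end{equation}
It follows that
$$w_3=\tfrac12\big(1+\max\{\eta,1/\eta\}\big)+o(1).$$
By \eqref{tails}, $\eta(w_3-N)-\eta(1-N)=\kappa(w_3-1)N^{-2}+O(N^{-3})$. Using \eqref{eta}, we obtain
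$$y_4=z+\frac{F(0)-2\kappa(w_3-1)+b+o(1)}{4N^4}=\theta\big(F(x)+b+o(1)\big).$$
Up to factors $1+o(1)$, the values of $|g_b'|$ at $y_0,y_1,y_2,y_3$ are
$$4N^2,\qquad\frac{\eta'(x)}2,\qquad\frac{4N^2}{(1+\eta)^2},\qquad\frac{\kappa w_3^2}{2N^4}.$$
Their product tends to $\kappa\eta'$ for $x>0$ and to $\kappa\eta'/\eta^2$ for $x<0$. In both cases this is $|F'(x)|$.

We have proved (iii) for $g_b$. The positions required in (ii) follow from the formulas for $y_1,y_2,y_3$, with $0$ in place of $\frac12$. Finally, $g_b(0)=\theta(F(0)+b+o(1))<q$, so $g_b$ takes $[-q,q]$ into $[-q,q)$.

\emph{Step 4: passing to polynomials.}
Fix $N$ and $q'\in(q,1)$. Write $g(y)=C-G(|y|)$, where $G(t)=\eta(\frac1{1-t}-N)/(2N^2)$ for all $t<1$. Mollifying $(G')^{-1/2}$ gives a smooth $G_1$, close to $G$ in $C^1$ on a neighborhood of $[0,q']$, with $G_1'>0$, $G_1''\ge0$ and $SG_1\le0$. The function $p(y)=\sqrt{y^2+\varepsilon^2}$ satisfies $p''>0$ and $2p'p'''<3(p'')^2$. By the chain rule, the even function $C-G_1\circ p$ satisfies both strict inequalities of \eqref{classP} on $[-q',q']$. So does every even polynomial that is close enough to it in $C^3$.

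These polynomials approximate $g$ uniformly, and in $C^1$ away from $0$. For each of them, replace $q$ with the nearby point that is mapped to its negative, and identify $[-q,q]$ affinely with $[0,1]$. This gives an element of $\cP$, and scaling about $-q$ becomes multiplication. Choosing a close enough approximation for each $N$ completes the proof.
\end{proof}

\subsection{Reducing the left slope}
The hypothesis $F'\le1$ is removed by undoing period doublings. Call $F+b$ \emph{trapped} if it takes some interval $[x_0,x_1]$, with $x_0<0<x_1$, into its interior, and $F$ is affine on $(-\infty,x_0]$ and on $[x_1,\infty)$. The slopes there will be denoted by $\lambda$ and $-\mu$.

\begin{lemma}\label{undo}
Let $F\in\cF$ have outer slopes $\lambda>1$ and $-\mu$. Put $r=\sqrt\lambda$ and $G(y)=F(-y/r)$. Then $G\in\cF$ has outer slopes $\mu/r$ and $-r$. There is an increasing affine map $b\mapsto b'$ such that, whenever $F+b$ is trapped, $G+b'$ is trapped and $h(G+b')=\frac12h(F+b)$.
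\end{lemma}

\begin{proof}
Write $F(x)=\lambda x+e$ for $x\le x_0$, and put $\zeta=(e+b)/(r-1)$ and $b'=b+\zeta$. For $y\ge r|x_0|$ we have $G(y)+b'=-r(y-\zeta)$. The inequality $F(x_0)+b>x_0$ gives $x_0+\zeta>r|x_0|$. Hence, for $x\in[x_0,x_1]$,
$$(G+b')(x+\zeta)=-rx,\qquad(G+b')^2(x+\zeta)=F(x)+b+\zeta .$$
The interval $[x_0+\zeta,x_1+\zeta]$ lies in the decreasing lap, so the entropy is halved. The same formulas show that, for small $\varepsilon>0$, the interval $[-rx_1-\varepsilon,\,x_1+\zeta]$ is mapped into its interior. The map $G$ is affine on both sides of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Translate the turning point to $0$ and extend $F$ affinely beyond $J$, keeping it $C^1$. Then $F\in\cF$, and $F+b$ is trapped for $b\in I$. We may assume $\lambda\ne\mu$. If necessary, multiply $F-F(0)$ on the right half-line by a constant close to $1$; by 2.\ref{Kd}, this changes $h(F+b)$ uniformly little.

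Apply Lemma \ref{undo} repeatedly as long as the left slope exceeds $1$. It acts on $(A,B)=(\log\lambda,\log\mu)$ by
$$(A,B)\mapsto\left(B-\tfrac12A,\ \tfrac12A\right).$$
So $A+2B$ is halved, and $A-B\ne0$ changes sign. Since $3A=(A+2B)+2(A-B)$, the process stops after finitely many steps, say $j\ge0$. We obtain $G\in\cF$ with $G'\le1$ on $(-\infty,0)$, and an increasing affine map $b\mapsto b'$, such that $G+b'$ is trapped and $h(G+b')=2^{-j}h(F+b)$.

By compactness, finitely many trapping intervals serve all $b\in I$. Apply Proposition \ref{realization} to $G$, with $[-M,M]$ containing these intervals and all the values $b'$. For large $k$, the map $\Phi_{k,b'}$ is a unimodal self-map of the relevant interval, and \eqref{quarter} gives $4h(f_{k,b'})=h(\Phi_{k,b'})$. By 2.\ref{Kd}, the right-hand side tends to $h(G+b')$, uniformly on $I$. Take $f=f_k$, $n=j+2$ and $a(b)=1+b'\delta_k$.

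Under Conjecture \ref{conj} each function $h(a(b)f)$ is non-decreasing. Hence so is the limit $h(F+b)$.
\end{proof}

\section{A steeper map with smaller entropy}\label{S4}

\subsection{The model}
We first find a map in $\cF$ for which raising the upper part of the graph acts in the opposite direction to raising the whole graph.

\begin{lemma}\label{model}
There is $F\in\cF$, with $F'\le1$ on $(-\infty,0)$, such that the orbit of $c_1$ avoids $0$ and ends in a repelling fixed point $\alpha>0$, and:
\begin{enumerate}[\rm(i)]
\item $c_2<0<c_3<\alpha$;
\item $T(c_1)>0$;
\item $T_\chi(c_1)<0$, where $\chi$ is the indicator function of $(\beta,\infty)$ for some point $\beta$ not on the orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be large and $s=2^{1/(2n)}$. For a number $D\in[\frac12,1]$ to be chosen, put
$$d=\frac D{s^2-1},\qquad\alpha=\frac4d,\qquad\beta=\alpha+1,\qquad\ell=1+s-\frac{4s}{d^2},\qquad\frac1H=\frac1\ell-\frac14 .$$
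As $n\to\infty$ we have $d\to\infty$, $\ell\to2$ and $H\to4$. Define
$$F(x)=\begin{cases}
\alpha+\ell+\dfrac sd\,x,&x\le0,\\[2mm]
\alpha+\dfrac{d(\alpha-x)}{1+d(\alpha-x)/H},&0\le x\le\alpha,\\[3mm]
\alpha-d(x-\alpha),&x\ge\alpha .
\end{cases}$$
This map belongs to $\cF$, its left slope is less than $1$, and $c_1=\alpha+\ell$. For $x>\alpha+4/d^2$ we have $F(x)<0$ and
\begin{equation}\label{spiral}
F^2(x)=\beta-s(x-\beta).
\end{equation}
In particular $c_3=\alpha-t$, where $dt=D-4s^2/d$. So $0<t<\alpha$, which gives (i).

The equation $c_4=\alpha+\frac12$ means $1/(dt)+1/H=2$. Its left-hand side tends to $1/D+\frac14$ uniformly in $D$. We may thus choose $D$ so that the equation holds, and then $D\to\frac47$. With this choice
$$F'(c_3)=-dr^2,\qquad r=\frac1{2dt}\longrightarrow\frac78 .$$
By \eqref{spiral},
$$c_{4+2i}=\beta-\tfrac12(-s)^i\quad(0\le i\le2n),\qquad\text{so that}\quad c_{4+4n}=\alpha .$$
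The use of \eqref{spiral} is justified: for $i<2n$ these points are at least $\alpha+1-s^{-2}$, and $1-s^{-2}>4/d^2$ for large $n$.

The points of the orbit to the right of $\beta$ are $c_1$ and $c_{2+4i}$ for $1\le i\le n$. The derivative of the iterate taking $c_1$ to $c_{2+4i}$ is $-s^{2i}dr^2$. Hence
$$T_\chi(c_1)=1-\frac1{dr^2}\sum_{i=1}^ns^{-2i}=1-\frac1{2Dr^2}\longrightarrow-\frac17,$$
which proves (iii).

Wherever \eqref{spiral} applies, \eqref{T} gives $T(x)=1-\frac1d-\frac1sT(F^2(x))$. So each application of $F^2$ multiplies $T-T_0$ by $-s$, where $T_0=(1-\frac1d)\frac s{s+1}\to\frac12$. Since $T(\alpha)=d/(d+1)\to1$ and $s^{2n}=2$, we get $T(c_4)\to\frac34$. Also $T(c_3)=1-T(c_4)/(dr^2)$. Therefore
$$d\cdot T(c_1)=\frac{d(s-1)}s-1+\frac{T(c_4)}{sr^2}\longrightarrow\frac27-1+\frac{48}{49}=\frac{13}{49},$$
which proves (ii).
\end{proof}

\subsection{Transfer to polynomials}

\begin{proof}[Proof of Theorem \ref{steeper}]
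Take $F$ from Lemma \ref{model}. Its kneading sequence contains $L$ and ends in $R^\infty$, so it is not periodic. By (i), there is $\alpha'\in(c_2,0)$ with $F(\alpha')=\alpha$. The map $F^2$ takes each of $[\alpha',0]$ and $[0,\alpha]$ over their union, so $h(F)>0$.

Apply Proposition \ref{realization}, with the orbit of $c_1$ contained in $(-M,M)$. Let $c_P=\alpha$. For the family $F+b$, part (ii) of the lemma and \eqref{transversality} show that $c_P(b)-\alpha(b)$ changes sign at $b=0$. By the intermediate value theorem, there are $b_k\to0$ such that the $P$-th image of the turning point of $\Phi_{k,b_k}$ is its fixed point near $\alpha$. The finite critical orbit of $\Phi_{k,b_k}$, and the derivatives along it, converge to those of $F$.

Fix a large $k$ and let $f=f_{k,b_k}$. From now on $c_j$ and $T_X$ refer to $f$. The orbit of $c_1$ avoids $\frac12$ and ends in a repelling cycle of period four. The sequence $K(f)$ begins with $RLR$, and its fourth, eighth, twelfth, \dots\ symbols form $K(F)$. So $K(f)$ is not periodic, and $h(f)>0$ by \eqref{quarter}.

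By Proposition \ref{realization}(ii), the points of this orbit to the right of $\theta_k(\beta)$ all lie in $V_k$. So the sum \eqref{T} at $c_1$ for the indicator function of $(\theta_k(\beta),1]$ is close to the one in Lemma \ref{model}(iii), and is negative. The orbit is finite and the series converges absolutely. We can therefore choose a polynomial $X$ with
$$X(0)=0,\qquad X'>0\ \text{ on }[0,1],\qquad T_X(c_1)<0,$$
by approximating this indicator function on the orbit. The inequalities in \eqref{classP} are open conditions and $\max f<1$. Hence $f_t=f+t\,X\circ f$ is a self-map of $[0,1]$ in $\cP$ for small $t$. Its derivative is $(1+tX'\circ f)f'$.

By \eqref{transversality}, for small $t>0$ the critical value of $f_t$ lies strictly to the left of a point whose $f_t$-itinerary is $K(f)$. Thus $K(f_t)\le K(f)$. Equality would contradict 2.\ref{Ke}, so
$$K(f_t)<K(f).$$

It remains to see that the entropy drops. Let $h(f)=\log s$ and use the semi-conjugacy to $\tau_s$ from 2.\ref{Kc}. Suppose that $0$ is periodic for $\tau_s$. The critical orbit of $f$ ends in a cycle of period four, so $\tau_s^4(0)=0$. But the first three images of $0$ lie weakly on the sides $R,L,R$, which gives $\tau_s^4(0)=(1-s)(1-s^2)\ne0$. So $0$ is not periodic for $\tau_s$.

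It follows that $K(\tau_s)=K(f)$, and that any given initial segment of this sequence is shared by $K(\tau_{s'})$ for $s'$ close to $s$. Hence $K(f_t)<K(\tau_{s'})$ for some $s'\in(1,s)$. By 2.\ref{Ka}, $h(f_t)\le\log s'<h(f)$.
\end{proof}

\section{A cycle that becomes less repelling}\label{S5}

\begin{lemma}\label{cycle}
There is $F\in\cF$, with $F'\le1$ on $(-\infty,0)$, and a repelling cycle avoiding $0$, whose continuation under $F+b$ has a multiplier $\Lambda(b)$ with $\frac d{db}\log|\Lambda(b)|<0$ at $b=0$.
\end{lemma}

\begin{proof}
We choose a small $\omega>0$, then $0<\varepsilon\le\omega^2$, and then a large integer $j$. The constants in the $O$-terms are absolute. Put $\lambda=\frac49$ and $\xi=\varepsilon^2$. For large $j$,
$$\Sigma:=1+\lambda+\dots+\lambda^{j-1}=\tfrac95+O(\varepsilon),\qquad\nu:=\lambda\Sigma=\tfrac45+O(\varepsilon).$$
For $x\ge\xi$ let
$$\varphi(x)=\min\{x,1-\omega\}-\frac9{10}+\frac\omega2,\qquad B(x)=\Sigma-\int_\xi^x(1+\varepsilon\varphi).$$
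With $m=\lambda^{-j}(1+\varepsilon\varphi(\xi))$ and $1/A=1-1/(m\xi)$, define
$$F(x)=\begin{cases}
1+\lambda x,&x\le0,\\[1mm]
\dfrac{m(\xi-x)}{1+m(\xi-x)/A},&0\le x\le\xi,\\[3mm]
\lambda^{-j}(B(x)-\Sigma),&x\ge\xi .
\end{cases}$$
This map is continuous, and $C^1$ away from $0$. The function $1+\varepsilon\varphi$ is positive, concave and non-decreasing. At $\xi$ the quotient $F''/F'$ jumps from $2m/A$ down to $O(\varepsilon)$. Hence $F\in\cF$. As $j\to\infty$ we have $m\to\infty$ and $A\to1$.

If $x\ge\xi$ and $B(x)<1+\lambda$, then $F(x),\dots,F^{j-1}(x)$ are negative and $F^j(x)=(B(x)-1)/\lambda$. If moreover $B(x)<1$, then $F^{j+1}(x)=B(x)$.

\emph{The cycle.}
For $|x-\frac45|\le\omega$ we have $B(x)=\frac95-x+O(\varepsilon)$, and
$$B^2(x)=x-\varepsilon\int_x^{B(x)}\varphi=x-\varepsilon\Big(\frac\omega{10}+O(\omega^2)\Big).$$
Let $n=\lfloor5/\varepsilon\rfloor$. Given $t\in[0,\xi]$, define $y_0,\dots,y_n$ by $B(y_0)=1+\lambda t$ and $B^2(y_i)=y_{i-1}$. Then
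$$y_i=\frac45+\frac{i\varepsilon\omega}{10}+O(\omega^2).$$
We have $1-\omega<B(y_i)<1$ for $1\le i\le n$. The upper bound holds because $y_1-y_0$ is much larger than $\xi$.

The point $y_n\in(0,1)$ depends continuously on $t$, and $F$ takes $[0,\xi]$ onto $[0,1]$. So there is $t\in(0,\xi)$ with $F(t)=y_n$. We obtain a cycle that passes through
$$t,\quad y_n,\quad B(y_n),\quad y_{n-1},\quad\dots,\quad B(y_1),\quad y_0,$$
and whose other points are negative. The map $F$ is smooth near it. Since $|F'(t)|=m(1-y_n/A)^2\to\infty$ as $j\to\infty$, the cycle is repelling.

\emph{The velocities.}
Summing \eqref{T} over the negative points gives
\begin{equation}\label{TB}
T(x)=1-\frac{\nu+T(B(x))}{|B'(x)|}
\end{equation}
for $x=y_i$ and $x=B(y_i)$ with $i\ge1$. In the same way,
\begin{equation}\label{Ty0}
T(y_0)=1-\frac{\nu+\lambda T(y_n)/F'(t)}{|B'(y_0)|}.
\end{equation}
We have $|B'(y_i)|=1-\frac\varepsilon{10}+O(\varepsilon\omega)$ and $|B'(B(y_i))|=1+\frac\varepsilon{10}+O(\varepsilon\omega)$. Two applications of \eqref{TB} yield
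$$T(y_i)=\big(1+O(\varepsilon\omega)\big)\,T(y_{i-1})-\frac9{50}\,\varepsilon+O(\varepsilon\omega).$$
Thus $|T(y_n)|=O(1+|T(y_0)|)$. For large $j$, \eqref{Ty0} then gives $T(y_0)=\frac15+O(\omega)$. Consequently
$$T(y_i)=\frac15-\frac9{50}\,i\varepsilon+O(\omega),\qquad T(y_n)=-\frac7{10}+O(\omega).$$

\emph{The multiplier.}
By \eqref{velocity}, the derivative of $\log|\Lambda|$ at $b=0$ is the sum of $(1-T)F''/F'$ over the cycle. The negative points and the points $B(y_i)$ contribute nothing, since $F$ is affine near them. At $y_i$ we have $F''/F'=\varepsilon+O(\varepsilon^2)$. So these points contribute
$$\varepsilon\sum_{i=0}^n\Big(\frac45+\frac9{50}\,i\varepsilon\Big)+O(\omega)=\frac{25}4+O(\omega).$$
For large $j$, the point $t$ contributes
$$-\frac{F''(t)}{F'(t)^2}\,T(y_n)=\frac{2\,T(y_n)}{A-y_n}=-7+O(\omega).$$
The total is $-\frac34+O(\omega)$, which is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiplier}]
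Take $F$ from Lemma \ref{cycle}. Choose $b_1>0$ so that the cycle persists, stays repelling and avoids $0$ for $b\in[0,b_1]$, with $|\Lambda(b_1)|<|\Lambda(0)|$. Apply Proposition \ref{realization} with $M$ large. By the $C^1$ convergence in (iii), for large $k$ the map $\Phi_{k,b}$ has a nearby repelling cycle that depends continuously on $b\in[0,b_1]$. Its multiplier converges uniformly to $\Lambda(b)$. It gives a cycle of $f_{k,b}$ with the same multiplier. Take $f=f_k$, $a_0=1$ and $a_1=1+b_1\delta_k$.
\end{proof}

\section{The remaining question}\label{S6}

By Theorem \ref{steeper}, a proof of Conjecture \ref{conj} has to use more about the deformation than the fact that it raises and stretches the graph. By Theorem \ref{multiplier}, it cannot proceed by showing that every multiplier grows. The maps of Lemma \ref{model} also show how delicate the sign is. Their transversality sum $T(c_1)$ is asymptotic to $13/(49d)$ and so tends to zero, while its terms from the right of $\beta$ add up to about $-\frac17$. By Theorem \ref{universal}, a negative answer to the following question would disprove the conjecture.

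\begin{question}
Is $h(F+b)$ non-decreasing in $b$ for every family $F+b$ as in Theorem \ref{universal}?
\end{question}

\end{document}
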